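\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
Carr proved that two non-commuting elements of a right-angled Artin group freely generate a quasi-isometrically embedded subgroup. We give a short proof that uses only covering spaces, van Kampen's theorem and the Hopf property of $F_2$. We show that every non-abelian subgroup of a right-angled Artin group has an epimorphism to $F_2$ that does not increase word length. When the subgroup has two generators, this map is an isomorphism, and the theorem follows.
\end{abstract}

\title[A short proof of Carr's theorem]{A short proof that two-generator subgroups of right-angled Artin groups are quasi-isometrically embedded}
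\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{defn}
Let $\Gamma$ be a simplicial graph. Its \emph{right-angled Artin group} (RAAG) $A_\Gamma$ has one generator for each vertex, and one relation $st=ts$ for each pair $s,t$ of adjacent vertices. We write $|g|$ for the length of a shortest word in these generators that represents $g$.
\end{defn}

The subgroups of RAAGs form a large class, which includes most surface groups \cite{CW04} and the fundamental groups of compact special cube complexes \cite{HW08}. With only two generators, however, Baudisch found that there are just two possibilities.

\begin{thm}[\cite{Bau81}]\label{2gen}
A subgroup of $A_\Gamma$ generated by two elements is free or free abelian.
\end{thm}

Carr strengthened this to a statement about word metrics.

\begin{defn}
A map $f$ between metric spaces is a \emph{quasi-isometric embedding} if, for some $\lambda\geq1$ and $\epsilon\geq0$ and for all points $p,q$,
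$$\lambda^{-1}d(p,q)-\epsilon\leq d(f(p),f(q))\leq\lambda\, d(p,q)+\epsilon .$$
\end{defn}

\begin{thm}[\cite{Car14}]\label{main}
Let $F$ be the free group with basis $u,v$. Every homomorphism $\phi:F\to A_\Gamma$ with $\phi(u)\phi(v)\neq\phi(v)\phi(u)$ is injective and is a quasi-isometric embedding.
\end{thm}

\begin{corollary}[\cite{Car14}]\label{2genqie}
Any subgroup of $A_\Gamma$ generated by two elements is quasi-isometrically embedded.
\end{corollary}

Carr's proof studies axes in the CAT(0) cube complex of $A_\Gamma$. It adjusts the basis of $F$ and the basepoint, through a case analysis, until certain hyperplanes meet an orbit tree exactly once. We avoid this by proving a statement that does not mention generators. Here $F_2$ is the free group of rank two, viewed as the RAAG on two non-adjacent vertices.

\begin{thm}\label{short}
For every non-abelian subgroup $H\leq A_\Gamma$ there is an epimorphism $\psi:H\to F_2$ such that $|\psi(g)|\leq|g|$ for all $g\in H$.
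\end{thm}

The length $|g|$ on the right is measured in $A_\Gamma$. In the setting of Theorem~\ref{main}, the map $\psi\circ\phi$ is an epimorphism between free groups of rank two. It is therefore an isomorphism, and the inequality is the required lower bound on $|\phi(w)|$.

The map $\psi$ records the passages of a loop through two disjoint hyperplanes in the covering space associated to $H$. To find them, we take a minimal set of hyperplanes that detects the non-commutativity of $H$, and show that any two disjoint members will do. No curvature, normal forms or Nielsen reduction are needed, and Theorem~\ref{2gen} is a consequence of the argument.

Without the inequality, Theorem~\ref{short} is due to Antol\'in and Minasyan \cite{AM15}, and our use of retractions to reach a minimal situation follows theirs in spirit. The closest earlier work is that of Bregman \cite[Theorem 1.2]{Bre16}. He showed that a finite-dimensional special cube complex with non-abelian fundamental group has two disjoint hyperplanes whose union does not separate. For finite $\Gamma$, Proposition~\ref{existence} below is a case of his theorem, and like him we treat separating hyperplanes first and separating pairs second. His proof collapses hyperplanes and has to verify that the resulting complexes are still non-positively curved and special. We do not use any of these results. Our contributions are a proof of Proposition~\ref{existence} by two short algebraic lemmas, and the observation, which we have not found in the literature, that it implies Carr's theorem.

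\section{Background}

This section fixes notation and proves the standard facts that we need.

\subsection{Covering spaces}

Let $X$ be the presentation complex of $A_\Gamma$. It has one vertex, an oriented edge for each generator, and a square with boundary $sts^{-1}t^{-1}$ for each relation. Fix a subgroup $H\leq A_\Gamma$, and let $(Y,y)$ be the connected cover of $X$ with $\pi_1(Y,y)=H$. Each edge of $Y$ inherits an orientation and a \emph{type}, namely the generator that it covers. A word representing an element of $H$ lifts to an edge loop at $y$ of the same length. All paths below are edge paths, and homotopies fix endpoints.

\subsection{Hyperplanes}

\begin{defn}
A \emph{hyperplane} is a class of edges of $Y$ under the equivalence relation generated by being opposite sides of a square. Two hyperplanes \emph{cross} if they contain adjacent sides of some square. They are \emph{disjoint} if they are distinct and do not cross.
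\end{defn}

All edges of a hyperplane have the same type. The types of crossing hyperplanes are adjacent in $\Gamma$, so no hyperplane crosses itself.

For a set $D$ of hyperplanes, let $Y-D$ be the subcomplex obtained by deleting the open edges in the members of $D$ and the open squares incident to those edges. It contains every vertex of $Y$. We say that $D$ \emph{separates} if $Y-D$ is disconnected. We drop the braces when $D=\{h\}$.

\begin{lem}[Sliding Lemma]\label{sliding}
Let $D$ be a set of pairwise disjoint hyperplanes, and choose an edge $e_h\in h$ for each $h\in D$. Every edge of $h$ is homotopic to a path $\alpha e_h\beta$ with $\alpha$ and $\beta$ in $Y-D$. Consequently $(Y-D)\cup\bigcup_{h\in D}e_h$ is connected, and its fundamental group maps onto that of $Y$.
\end{lem}

\begin{proof}
If $e,e'\in h$ are opposite sides of a square, then $e$ is homotopic to $\alpha e'\beta$, where $\alpha$ and $\beta$ traverse the other two sides. Those sides belong to a hyperplane that crosses $h$, so they lie in $Y-D$. Repeat this along a chain of squares leading from $e$ to $e_h$. For the last statement, make this replacement throughout any given path.
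\end{proof}

\subsection{Reading a path}

The next construction is the map to the RAAG of the crossing graph used by Haglund and Wise \cite{HW08}; see also \cite{CW04}.

For a finite set $S$ of hyperplanes, let $A_S$ be the RAAG with generating set $S$ in which two generators are adjacent when they cross. Given a path $\gamma$, write down $h$ or $h^{-1}$ each time $\gamma$ traverses an edge of some $h\in S$ forwards or backwards, and ignore all other edges. Call the resulting element $\theta_S(\gamma)\in A_S$. The boundary of every square reads the identity, so $\theta_S(\gamma)$ depends only on the homotopy class of $\gamma$. We obtain a homomorphism
$$\theta_S:H\to A_S\qquad\text{with}\qquad|\theta_S(g)|\leq|g|.$$
The inequality comes from reading the lift of a shortest word for $g$. We will use three further properties.

\begin{enumerate}
\item[(R1)] If $T\subset S$, then killing the generators outside $T$ is a retraction of $A_S$ onto $A_T$, and it carries $\theta_S$ to $\theta_T$. We regard $A_T$ as a subgroup of $A_S$, and write $S-h$ for $S\setminus\{h\}$.
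\item[(R2)] Moving the basepoint along a path $\delta$ conjugates the image of $\theta_S$ by $\theta_S(\delta)^{\pm1}$. So whether this image is abelian does not depend on the basepoint.
\item[(R3)] Given $g_1,g_2\in H$, there are a finite set $S$ and a homomorphism $\tau:A_S\to A_\Gamma$ with $\tau(\theta_S(g_i))=g_i$ for $i=1,2$. Indeed, let $S$ consist of the hyperplanes met by loops representing $g_1$ and $g_2$, and let $\tau$ send each hyperplane to its type.
\end{enumerate}

\section{Redundant hyperplanes}

In this section $S$ is a finite set of hyperplanes. We describe two situations in which a member of $S$ can be discarded.

\subsection{A separating hyperplane}

The map $\sigma$ below is a variant of the partial conjugations of a RAAG \cite{Ser89}.

\begin{lem}[Conjugation Lemma]\label{conjugation}
If $h\in S$ separates, then $\theta_S=\sigma\circ\theta_{S-h}$ on $H$ for some homomorphism $\sigma:A_{S-h}\to A_S$.
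\end{lem}

\begin{proof}
By Lemma~\ref{sliding}, $Y-h$ has exactly two components $Y_0\ni y$ and $Y_1$, and all edges of $h$ run between them in the same direction. Let $z=h^{\pm1}$ be the letter read on passing from $Y_0$ to $Y_1$. For $x\in S-h$, set
$$\sigma(x)=\begin{cases}x&\text{if $x$ has an edge in $Y_0$,}\\ zxz^{-1}&\text{if $x$ has an edge in $Y_1$.}\end{cases}$$
If $x$ has edges in both components, then some square has one side of $x$ in $Y_0$ and the opposite side in $Y_1$. Its other two sides belong to $h$. So $x$ crosses $h$, and the two formulas agree. If $x,x'\in S-h$ cross, they do so in a square that lies in a single $Y_i$. The same formula then applies to both, so $\sigma(x)$ and $\sigma(x')$ commute. Thus $\sigma$ is a homomorphism.

A loop $\gamma$ at $y$ alternates between $Y_0$ and $Y_1$. If $w_0,w_1,\dots,w_{2m}$ are the words read during its successive visits, then
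\[\theta_S(\gamma)=w_0(zw_1z^{-1})w_2\cdots(zw_{2m-1}z^{-1})w_{2m}=\sigma(w_0w_1\cdots w_{2m})=\sigma(\theta_{S-h}(\gamma)).\qedhere\]
\end{proof}

\subsection{A separating pair}

\begin{lem}[Bigon Lemma]\label{bigon}
Let $h,k\in S$ be disjoint. Suppose that $\{h,k\}$ separates, but neither $h$ nor $k$ does. If $\theta_{S-h}(H)$ and $\theta_{S-k}(H)$ are abelian, then so is $\theta_S(H)$.
\end{lem}

\begin{proof}
Choose edges $e\in h$ and $f\in k$, and put $Z=Y-\{h,k\}$. By Lemma~\ref{sliding}, every edge of $k$ joins the same components of $Z$ as $f$ does. Since $Y-h$ is connected and $Z$ is not, $Z$ has exactly two components, and $f$ joins them. By symmetry, so does $e$. Name the components so that $e$ runs from $y_0\in Y_0$ to $y_1\in Y_1$. Let $\gamma$ be a path from $y_1$ to $y_0$ in $Z\cup f$ that traverses $f$ once.

By Lemma~\ref{sliding} and van Kampen's theorem for $Z\cup e\cup f$, the group $\pi_1(Y,y_0)$ is generated by $\pi_1(Y_0,y_0)$, $e\,\pi_1(Y_1,y_1)\,e^{-1}$ and $e\gamma$. By (R2) we may take $y=y_0$. Then
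$$\theta_S(H)=\langle P,\ hQh^{-1},\ hr\rangle,$$
where $P=\theta_S(\pi_1(Y_0,y_0))$, $Q=\theta_S(\pi_1(Y_1,y_1))$ and $r=\theta_S(\gamma)$. The elements of $P$ and $Q$ are words involving neither $h$ nor $k$, and $r$ is a word not involving $h$. Let $\bar r$ be the result of killing $k$ in $r$. By (R1) and the hypothesis, killing $h$, or $k$, or both, gives the three abelian groups
$$\langle P,Q,r\rangle,\qquad\langle P,hQh^{-1},h\bar r\rangle,\qquad\langle P,Q,\bar r\rangle .$$
The second shows that $P$ commutes with $h\bar r$ and that $Q$ commutes with $\bar rh$. The third shows that both commute with $\bar r$. Hence $P$ and $Q$ commute with $h$, and $\theta_S(H)=\langle P,Q,hr\rangle$. By the first, $\langle P,Q\rangle$ is abelian and commutes with $r$, and so with $hr$. Therefore $\theta_S(H)$ is abelian.
\end{proof}

\section{Two-generator subgroups}

\subsection{The existence of a non-separating pair}

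\begin{prop}\label{existence}
If $H$ is not abelian, then $Y$ has disjoint hyperplanes $h,k$ such that $Y-\{h,k\}$ is connected.
\end{prop}

\begin{proof}
Applying (R3) to two non-commuting elements gives a finite set $S$ for which $\theta_S(H)$ is not abelian. Choose such an $S$ of least size. Since $A_S$ is not abelian, $S$ contains disjoint hyperplanes $h$ and $k$. By minimality, $\theta_{S-h}(H)$ and $\theta_{S-k}(H)$ are abelian. Lemma~\ref{conjugation} now shows that neither $h$ nor $k$ separates, and then Lemma~\ref{bigon} shows that $\{h,k\}$ does not separate.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{short}]
Take $h,k$ from Proposition~\ref{existence}. They are disjoint, so $A_{\{h,k\}}$ is the free group on $h$ and $k$. Let $\psi=\theta_{\{h,k\}}$, which satisfies $|\psi(g)|\leq|g|$. Join both ends of an edge of $h$ to $y$ by paths in the connected complex $Y-\{h,k\}$. This gives a loop that reads $h$. Likewise some loop reads $k$, so $\psi$ is onto.
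\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{short} to $H=\phi(F)$. The composition $\alpha=\psi\circ\phi:F\to F_2$ is onto. Two elements that generate a free group of rank two form a basis of it \cite[Proposition I.2.7]{LS77}, so $\alpha$ is an isomorphism. In particular $\phi$ is injective.

Measure length in $F$ with respect to $u,v$. Let $\lambda$ be the largest of $|\phi(u)|$, $|\phi(v)|$, $|\alpha^{-1}(h)|$ and $|\alpha^{-1}(k)|$, where $h,k$ is the basis of $F_2$. For every $w\in F$,
$$\lambda^{-1}|w|\ \leq\ |\alpha(w)|\ =\ |\psi(\phi(w))|\ \leq\ |\phi(w)|\ \leq\ \lambda|w| .$$
Taking $w=p^{-1}q$ shows that $\phi$ is a quasi-isometric embedding, with $\epsilon=0$.
\end{proof}

\subsection{The abelian case}

The proof of the main theorem is now complete. For Theorem~\ref{2gen} and Corollary~\ref{2genqie} it remains to treat abelian subgroups. This is usually done with the Flat Torus Theorem, but the method above also applies.

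\begin{proof}[Proof of Theorem~\ref{2gen} and Corollary~\ref{2genqie}]
Let $H$ be generated by two elements. By Theorem~\ref{main}, we may assume that $H$ is abelian. Let $\chi_h(g)\in\Z$ be the exponent of $h$ in $\theta_{\{h\}}(g)$. Only finitely many $\chi_h$ are non-zero on the two generators. Together they define a homomorphism $\chi:H\to\Z^N$ with $\|\chi(g)\|_1\leq|g|$.

We claim that $\chi$ is injective. Given $g\neq1$, use (R3) to choose a smallest set $S$ with $\theta_S(g)\neq1$, and pick $h\in S$. Then $\theta_{S-h}(g)=1$, so $h$ does not separate, by Lemma~\ref{conjugation}. By Lemma~\ref{sliding}, $H$ is generated by the loops in $Y-h$ and one loop $c$ that traverses a single edge of $h$ once, forwards. Since $H$ is abelian, $g=pc^n$, where $p$ is a loop in $Y-h$ and $n=\chi_h(g)$. If $n$ were $0$, we would have $\theta_S(g)=\theta_{S-h}(g)=1$. So $\chi_h(g)\neq0$, proving the claim.

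Thus $H$ is free abelian. Every subgroup of $\Z^N$ has finite index in a direct summand, and so is quasi-isometrically embedded. Hence the word length of $g$ in $H$ is at most a constant times $\|\chi(g)\|_1\leq|g|$. The reverse bound holds for any finitely generated subgroup.
\end{proof}

\section{Examples and other settings}

\subsection{The role of the cover}

Let $A_\Gamma=\langle a,b,c\mid ab=ba\rangle$ and $H=\langle a,cbc^{-1}\rangle$. Killing any one generator of $A_\Gamma$ makes $H$ abelian, so no retraction of $A_\Gamma$ onto a pair of its generators can serve as $\psi$. In $Y$, the $a$-loop at $y$ and the $b$-loop at the far end of the $c$-edge leaving $y$ lie in different components of the preimage of the torus. Their hyperplanes are therefore disjoint, although their types commute. These two hyperplanes give a map $\psi$ that sends $a$ and $cbc^{-1}$ to a basis of $F_2$.

\subsection{More generators}

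The number of generators enters the proof of Theorem~\ref{main} only when we conclude that $\psi\circ\phi$ is injective. The theorem itself fails in higher rank: for every $n\geq3$, Tran \cite{Tra16} found a free subgroup of rank $n$ in a RAAG that is not quasi-isometrically embedded.

\end{document}
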